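\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rcv}{r_{\mathrm{cv}}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sigma-Delta Quantization Cannot Attain the Entropy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-bit Sigma-Delta modulation represents bandlimited signals with error $O(2^{-r\lambda})$, where $\lambda$ is the oversampling ratio. Counting shows that $r\le 1$, and more precisely that $r$ is at most the binary entropy of $(1+\mu)/2$ for signals of amplitude $\mu$. Whether Sigma-Delta modulators can approach these bounds has been open. We show that they cannot. All single-loop modulators, whatever their order and filter, satisfy $r\le 1-c$ with an absolute constant $c>0$. Modulators with an arbitrary quantization rule that are stable for all bounded inputs stay below the entropy bound at every amplitude. For the latter we prove explicit bounds, among them $r\le\log_2(1/\mu)$. It follows that their optimal rate is comparable to $1-\mu$, uniformly in $\mu$. Thus the entropy bound has the wrong order near full scale, and the schemes of Deift, G\"unt\"urk and Krahmer are optimal up to an absolute factor among all causal schemes. The explicit bounds come from a reduction to a self-affine covering problem in finite dimensions.
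\end{abstract}

\section{Introduction}

An oversampling analog-to-digital converter replaces the samples $y_n=x(n/\lambda)$ of a bandlimited signal by symbols $q_n$ from a small alphabet, in the extreme case $\{-1,+1\}$. The signal is recovered by passing $(q_n)$ through a low-pass filter. The standard way to select the symbols is Sigma-Delta ($\Sigma\Delta$) modulation, a recursion that feeds past quantization errors back into the next decision. The basic mathematical question is how fast the reconstruction error can decay as the oversampling ratio $\lambda$ grows.

Daubechies and DeVore \cite{DD} constructed stable one-bit modulators of every order. G\"unt\"urk \cite{G03} obtained exponential accuracy $O(2^{-r\lambda})$, and Deift, G\"unt\"urk and Krahmer \cite{DGK} raised the rate to $r\approx0.102$ by optimizing his filters. In the other direction, a count of bit strings gives $r\le1$ \cite{CD,G03}. For signals of amplitude $\mu<1$, Krahmer and Ward \cite{KW} refined this to
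\begin{equation}\label{KW}
r\le \mathcal H(\mu):=-\frac{1+\mu}2\log_2\frac{1+\mu}2-\frac{1-\mu}2\log_2\frac{1-\mu}2 .
\end{equation}
We call \eqref{KW} the \emph{entropy bound}. The distance between the two sides is large. For small $\mu$ it is a factor of about ten. As $\mu\to1$ it is unbounded, since the rates of \cite{DGK} are of order $1-\mu$ while $\mathcal H(\mu)$ is of order $(1-\mu)\log\frac1{1-\mu}$. The tightness of the counting bound is left open in \cite{DGK}, as is the gain to be had from general filters and from rules other than the greedy one.

Counting applies to every encoder and so takes no account of how a modulator works. Krahmer and Ward suggested that this might explain part of the gap. Limits specific to feedback quantizers have been derived by modeling the quantization error as white noise \cite{DSQG}, but we know of no rigorous bound on their rate that improves on \eqref{KW}.

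This paper proves such bounds. The \textbf{main results} (Theorems \textbf{\ref{convex}, \ref{delay}, \ref{explicit}}) exploit two separate features of $\Sigma\Delta$ modulation.

The first feature is that a single-loop modulator outputs the decisions of a comparator. We show that every converter of this kind has $r<\mathcal H(\mu)$, and that $r\le1-c$ with $c>0$ independent of $\mu$. No assumption is made on the filter or on stability. Hence the bound $r\le 1$ is not tight for this architecture.

The second feature is causality. Consider any causal quantizer that is accurate for all inputs bounded by $\mu$, which is what stability provides in \cite{DD,G03,DGK}. We show that again $r<\mathcal H(\mu)$ for every $\mu$, even if a bounded look-ahead is allowed. Without look-ahead we obtain
\[
r\le\min\Big\{\log_2\frac1\mu,\ \ 2\log_2\frac{\mu+\sqrt{\mu^2+8-8\mu}}2\Big\}.
\]
Together with \cite{DGK} this places the optimal causal rate between $0.09(1-\mu)$ and $2(1-\mu)$ for all $\mu$. So no change of filter or rule can improve the rates of \cite{DGK} by more than an absolute factor.

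We do not determine the exact optimal rate in either class, and the constant $c$ that our proof gives is extremely small. We also do not decide whether encoders that are neither causal nor of comparator type can attain \eqref{KW}.

Section \ref{background} defines the two classes and adapts the counting argument to outputs with missing words. In Section \ref{words} we show that such words exist. Section \ref{reduction} relaxes the causal problem to a covering problem in finite dimensions, and Section \ref{volume} derives the explicit bounds from it. Section \ref{multi} treats larger alphabets. An estimate from potential theory is proved in the Appendix.

\section{Background on $\Sigma\Delta$ modulation}\label{background}

\subsection{Noise shaping and the reconstruction error}

We write $\widehat f(\xi)=\int f(t)e^{-2\pi i\xi t}\,dt$ and call $f$ \emph{bandlimited} if $\widehat f$ is supported in $[-\frac12,\frac12]$. Sequences are indexed by $n\ge0$ and extended by zero. Let $0<\mu<1$ and $\lambda>1$. We denote by $\sY_\mu$ the set of real sequences with $\|y\|_\infty\le\mu$. Its subset $\sX_\mu$ consists of the samples $y_n=x(n/\lambda)$ of real bandlimited functions with $\|x\|_\infty\le\mu$.

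A real Schwartz function $\varphi$ is an \emph{admissible} kernel if $\widehat\varphi(\xi)=1$ for $|\xi|\le\frac12$ and $\widehat\varphi(\xi)=0$ for $|\xi|\ge\frac\lambda2$. It may depend on $\lambda$. A \emph{quantizer} on an input class $\sY$ is a map $\sM$ from $\sY$ to sequences $q$ with entries $\pm1$. Its noise is $\nu=y-q$, and its error is
\begin{equation}\label{error}
E:=\limsup_{t\to\infty}\ \sup_{y\in\sY}|e(t)|,\qquad
e(t):=\frac1\lambda\sum_{n\ge0}\nu_n\,\varphi\Big(t-\frac n\lambda\Big).
\end{equation}
For $y\in\sX_\mu$, the sampling theorem shows that $e(t)$ is the reconstruction error $x(t)-\frac1\lambda\sum q_n\varphi(t-\frac n\lambda)$, up to a term that tends to zero uniformly as $t\to\infty$. The $\limsup$ allows a start-up period of any length.

If $\psi$ is a bandlimited Schwartz function, then $\int\varphi(t-s)\psi(t)\,dt=\psi(s)$. Integrating $e(t)$ against $\psi(t-n/\lambda)$ therefore gives
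\begin{equation}\label{test}
\limsup_{n\to\infty}\ \sup_{y\in\sY}\Big|\sum_{k\in\Z}\nu_{n+k}\,\psi(k/\lambda)\Big|\le\lambda E\,\|\psi\|_{L^1}.
\end{equation}
Fix such a $\psi$ with $\int\psi=1$, so that $\sum_k\psi(k/\lambda)=\lambda$. Averaging over $n$, we find that uniformly in $y$,
\begin{equation}\label{mean}
\Big|\frac1N\sum_{n<N}(y_n-q_n)\Big|\le CE+o(1)\qquad(N\to\infty),
\end{equation}
where $C$ is an absolute constant.

\subsection{Convex quantizers and causal quantizers}

A single-loop modulator with a strictly causal filter $h$ is the recursion
\begin{equation}\label{loop}
q_n=\operatorname{sign}\big((h*v)_n+y_n\big),\qquad v_n=(h*v)_n+y_n-q_n .
\end{equation}
Once $q_0,\dots,q_{n-1}$ are fixed, the argument of the sign is an affine function of $y$. This is the only property of \eqref{loop} that we use.

\begin{definition}
A quantizer on $\sX_\mu$ is \emph{convex} if, for every finite word, the inputs whose output begins with that word form a convex set.
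\end{definition}

The class contains \eqref{loop} for every $h$, including filters that violate the condition $\|h\|_1\le2-\mu$ of \cite{G03,DGK}. More generally, it contains every converter in which $q_n$ is the result of comparing a linear functional of the signal with a threshold. The functional and the threshold may depend in any way on $n$ and on the earlier bits.

A general $\Sigma\Delta$ modulator of order $m$, in the sense of \cite{DD,DGK}, solves $y-q=\Delta^mu$ with $u_n=0$ for $n<0$. Here $(\Delta u)_n=u_n-u_{n-1}$, and $q_n$ is an arbitrary function of $y_n,y_{n-1},\dots$ and $u_{n-1},u_{n-2},\dots$. The modulator is \emph{stable} if $u$ is bounded for all $y\in\sY_\mu$. The error estimates in \cite{DD,G03,DGK} use only a uniform bound on $u$, so they hold on all of $\sY_\mu$. Such modulators are covered by the next definition.

\begin{definition}
A quantizer on $\sY_\mu$ has \emph{delay} $W$ if $q_n$ depends only on $y_0,\dots,y_{n+W}$. It is \emph{causal} if it has delay $0$.
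\end{definition}

It matters that the input class here is $\sY_\mu$. Our arguments use inputs with sudden changes, which $\sX_\mu$ does not contain.

A class of quantizers \emph{achieves the rate} $r$ if, for arbitrarily large $\lambda$, it contains a quantizer with $E\le2^{-r\lambda}$ for some admissible kernel. We write $\rcv(\mu)$ for the supremum of the rates achieved by convex quantizers, and $r_W(\mu)$ for the supremum with delay $W$.

\subsection{The entropy bound with missing words}

We say that a quantizer \emph{misses words of length $\ell$} if the following holds for all large $n$. For each word $w$ of length $n$, there is a word $w'$ of length $\ell$ such that no nonnegative input in $\sX_\mu$ has an output beginning with $ww'$. The next lemma is the argument of \cite{KW} with this information added.

\begin{lemma}\label{count}
If the rate $r>0$ is achieved on $\sX_\mu$ by quantizers that miss words of a fixed length $\ell$, then
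\[
r\le\mathcal H(\mu)+\frac1\ell\log_2(1-p^\ell),\qquad p:=\frac{1-\mu}2 .
\]
\end{lemma}

\begin{proof}
Fix $0<\epsilon<\mu$ and one of the quantizers. Let $Q_N$ be the set of initial output words of length $N$ produced by signals with values in $[\mu-\epsilon,\mu]$.

Let $P$ be the law of independent signs with mean $\mu$. Every word of length $\ell$ has probability at least $p^\ell$, so $P(Q_N)\le(1-p^\ell)^{N/\ell-O(1)}$. With $\theta=\frac12\log_2\frac{1+\mu}{1-\mu}$, a word $q$ of length $N$ satisfies
\[
\log_2P(q)=-N\mathcal H(\mu)+\theta\sum_{n<N}(q_n-\mu).
\]
By \eqref{mean} it follows that
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac{\log_2|Q_N|}N\le\mathcal H(\mu)+\frac1\ell\log_2(1-p^\ell)+\theta\big(\epsilon+C2^{-r\lambda}\big).
\end{equation}

For a lower bound, put $t_j=(1+\epsilon)j$. Choose a real bandlimited Schwartz function $\phi$ with $\phi(0)=1$ and $\phi(t_j)=0$ for $j\ne0$. There is $c_\epsilon>0$ such that
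\[
x(t)=\mu-\frac\epsilon2+\sum_jc_j\,\phi(t-t_j)
\]
takes values in $[\mu-\epsilon,\mu]$ whenever all $|c_j|\le c_\epsilon$. There is also $T_0$, independent of $N$ and $x$, such that the first $N$ bits determine $x$ on $[T_0,N/\lambda-T_0]$ to within $2\cdot2^{-r\lambda}$. For $t_j$ in this interval let $c_j$ run through a grid of spacing $5\cdot2^{-r\lambda}$, and let the other $c_j$ vanish. Different choices give different words, so
\[
\liminf_{N\to\infty}\frac{\log_2|Q_N|}N\ge\frac{r\lambda+\log_2(c_\epsilon/5)}{(1+\epsilon)\lambda}.
\]
Compare this with \eqref{upper}, and let $\lambda\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Words that a modulator cannot produce}\label{words}

A low-pass filter averages over about $\lambda$ samples, so one might expect it to impose nothing on a bounded number of consecutive bits. At exponential accuracy, and with the past fixed, this is not so. The reason is that a bandlimited function can vary quickly on a half-line if it is exponentially large on the other one.

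Fix an even entire function $f$ of exponential type at most $1$ that is positive and Schwartz on $\R$, with $f(0)=1$. For example, one can convolve a nonnegative function of this kind with a Gaussian and normalize. Then $G(s):=f(\sqrt s)$ is entire. For $T>0$ and $k\ge0$ put
\begin{equation}\label{g}
g_k:=G(k/T)>0,\qquad g_k^*:=\frac kT\,g_k .
\end{equation}
Both sequences are summable, $g_0=1$, and $g^*$ vanishes only at $k=0$.

\begin{lemma}\label{onesided}
Let $r,\eta>0$ and $T\ge1/r$. If $\lambda$ is large enough, then every quantizer with $E\le2^{-r\lambda}$ has the following property for all large $n$. Let $d=\sum_ic_i\nu^{(i)}$ be a combination of its noise sequences with $\sum|c_i|\le2$, and suppose that $d_j=0$ for $j<n$. Then
\[
\Big|\sum_{k\ge0}g_kd_{n+k}\Big|\le\eta\qquad\text{and}\qquad\Big|\sum_{k\ge0}g^*_kd_{n+k}\Big|\le\eta .
\]
\end{lemma}

\begin{proof}
We use a substitution familiar from the Kaiser window. Let
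\[
\psi(t)=G\big(\lambda t/T+\pi^2t^2\big).
\]
This is an entire function of exponential type at most $\pi$ and is Schwartz on $\R$, so it is bandlimited. On $\R$, the argument of $G$ is negative only on an interval of length $O(\lambda)$, where it is at least $-(\lambda/2\pi T)^2$. Hence $\|\psi\|_{L^1}=O(\lambda e^{\lambda/2\pi T})$. Since $1/(2\pi T)<r\ln2$, the right side of \eqref{test} tends to zero as $\lambda\to\infty$.

For $k\ge0$ we have $\psi(k/\lambda)=G(k/T+\pi^2k^2/\lambda^2)$. By dominated convergence this sequence tends to $g$ in $\ell^1$. As $|d_j|\le4$, the first estimate follows from \eqref{test}. The second is proved in the same way with $sG(s)$ in place of $G(s)$.
\end{proof}

\begin{theorem}\label{convex}
For every $0<\mu<1$ we have $\rcv(\mu)<\mathcal H(\mu)$. Moreover, there is an absolute constant $c>0$ such that $\rcv(\mu)\le1-c$ for all $\mu$.
\end{theorem}

\begin{proof}
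Fix $T>0$. Choose $k_0\ge1$ and then $\ell>k_0$ such that
\[
\sum_{k>k_0}g_k\le\frac18,\qquad \sum_{k\ge\ell}g_k^*\le\frac\gamma4,\qquad\text{where }\gamma:=\min_{1\le k\le k_0}g^*_k>0 .
\]
We claim that convex quantizers achieving a rate $r\ge1/T$ miss words of length $\ell$ once $\lambda$ is large. Apply Lemma \ref{onesided} with $\eta=\min(\gamma,\frac12)$, and let $n$ be large.

Suppose that two inputs $y^+$ and $y^-$ have outputs $q^\pm$ that agree before time $n$ and continue with
\[
(+1,1,1,\dots,1)\qquad\text{and}\qquad(-1,1,1,\dots,1),
\]
both words having length $\ell$. By convexity, the output $q$ for the input $\frac12(y^++y^-)$ agrees with them before time $n$. So the lemma applies to
\[
d:=\nu-\tfrac12(\nu^++\nu^-)=\tfrac12(q^++q^-)-q .
\]
Here $|d_j|\le2$ for all $j$, $|d_n|=1$, and $d_{n+k}\in\{0,2\}$ for $1\le k<\ell$. Testing with $g^*$ gives
\[
\sum_{1\le k<\ell}g_k^*d_{n+k}\le\eta+\frac\gamma2<2\gamma,
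\]
so $d_{n+k}=0$ for $1\le k\le k_0$. Testing with $g$ now gives $1\le\eta+\frac14$, which is false. Hence at most one of the two words can follow a given past, and the claim is proved.

Taking $T=2/\mathcal H(\mu)$, we obtain $\rcv(\mu)<\mathcal H(\mu)$ from Lemma \ref{count}. Now take $T=2$, so that $\ell$ is an absolute constant. A rate achieved at one amplitude is achieved at all smaller ones. Letting $\mu\to0$ in Lemma \ref{count}, we see that every achievable rate $r\ge\frac12$ satisfies $r\le\frac1\ell\log_2(2^\ell-1)$.
\end{proof}

A quantizer with bounded delay must be prepared for a sudden drop of the input. This rules out a different word.

\begin{theorem}\label{delay}
For every $0<\mu<1$ and every $W\ge0$ we have $r_W(\mu)<\mathcal H(\mu)$.
\end{theorem}

\begin{proof}
Let $T=2/\mathcal H(\mu)$ and $\eta=\mu g_W/4$, and choose $\ell>W$ with $\sum_{k\ge\ell}g_k\le\eta$. Consider a quantizer of delay $W$ with $E\le2^{-\lambda/T}$, where $\lambda$ and then $n$ are large.

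Suppose that a nonnegative input $y$ has $q_{n+k}=-1$ for $0\le k<\ell$. Let $y'$ equal $y$ before time $n+W$ and $-\mu$ from then on. Its output $q'$ agrees with $q$ before time $n$. The sequence
\[
d:=\nu-\nu'=(y-y')+(q'-q)
\]
satisfies $d_{n+k}\ge0$ for $k<\ell$, $d_{n+W}\ge\mu$, and $d_j\ge-2$ for all $j$. Thus $\sum g_kd_{n+k}\ge\mu g_W-2\eta>\eta$, contrary to Lemma \ref{onesided}. So the quantizer misses words of length $\ell$, and Lemma \ref{count} applies.
\end{proof}

Near full scale the loss is much larger, and it persists under a long look-ahead.

\begin{theorem}\label{order}
There are absolute constants $c,C>0$ such that $r_W(\mu)\le C(1-\mu)$ whenever $W\le c/(1-\mu)$.
\end{theorem}

\begin{proof}
Put $\delta=1-\mu$ and $T=\epsilon/\delta$, where $\epsilon<\frac12$ is a small absolute constant. Suppose that $W\le\epsilon T$ and that a rate $r\ge1/T$ is achieved. Since $r\le1$, we have $T\ge1$ and $\mu>\frac12$. All implied constants below are absolute.

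Let $q=1-2b$ be the output for the constant input $\mu$, so that $b_j\in\{0,1\}$. By \eqref{mean}, for large $\lambda$ the ones in $b$ have upper density at most $\delta$. Since $\sum_k(g_k+g^*_k)=O(T)$, averaging gives arbitrarily large $n$ with
\[
\sum_k(g_k+g_k^*)\,b_{n+k}=O(\epsilon).
\]
Lower the input by $1$ at the single time $n+W$, and let $1-2b'$ be the new output. The difference of the two noise sequences is a unit impulse at $n+W$ plus $2(b-b')$, and it vanishes before time $n$. Lemma \ref{onesided} with $\eta=\epsilon$ yields
\[
2\sum_kg_kb'_{n+k}=g_W+O(\epsilon)=1+O(\epsilon),\qquad
2\sum_kg^*_kb'_{n+k}=g^*_W+O(\epsilon)=O(\epsilon).
\]
By the second relation, the indices $k\ge\sqrt\epsilon\,T$ contribute $O(\sqrt\epsilon)$ to the left side of the first. Each smaller index contributes either $0$ or $2+O(\sqrt\epsilon)$. For small $\epsilon$ the total cannot be $1+O(\epsilon)$. The theorem follows with $c=\epsilon^2$ and $C=1/\epsilon$.
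\end{proof}

\section{A finite-dimensional relaxation of the causal problem}\label{reduction}

To obtain explicit bounds we first eliminate $\lambda$. Small low-pass content makes the generating function of the noise decay quickly at $z=1$. This link between $\Sigma\Delta$ modulation and power series was used in \cite{G05} for constructions, and we use it for the converse.

Throughout, $\omega=(1+z)/(1-z)$, which maps the unit disk onto the right half-plane. We have
\begin{equation}\label{trivial}
\frac1{1-|z|}\le\frac{2}{1-|z|^2}=\frac{|\omega+1|^2}{2\re\omega}.
\end{equation}

\begin{definition}
A causal quantizer on $\sY_\mu$ has \emph{depth} $a$ if the following holds. Whenever two inputs agree before time $n$, the series $D(z)=\sum_{k\ge0}(\nu-\nu')_{n+k}z^k$ formed from their noise sequences satisfies
\begin{equation}\label{depth}
|D(z)|\le2|\omega+1|^2e^{-a(\re\omega-1)}\qquad\text{for }\re\omega>1 .
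\end{equation}
\end{definition}

\begin{proposition}\label{limit}
A causal quantizer on $\sY_\mu$ of depth $a>0$ exists in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $a<r_0(\mu)\ln2$.
\item[\rm(b)] $a=1/(\pi\alpha)$, and for infinitely many $m$ there is a causal modulator of order $m$ with $\|u\|_\infty\le(\alpha m)^m$ for all $y\in\sY_\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Tychonoff's theorem, the causal quantizers form a compact space under pointwise convergence of the bits. For fixed inputs, the pairing of $\nu-\nu'$ with a summable sequence is a continuous function on this space.

(a) Take a causal quantizer with $E\le e^{-a\lambda}$. Let $\sM_n(y)$ be its output from time $n$ on when the input consists of $n$ zeros followed by $y$. Let $\sM^\lambda$ be a cluster point of $(\sM_n)$. By \eqref{test}, every difference $d$ of two noise sequences of $\sM^\lambda$ satisfies
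\begin{equation}\label{small}
\Big|\sum_{k\ge0}d_k\,\psi(k/\lambda)\Big|\le2\lambda e^{-a\lambda}\|\psi\|_{L^1}
\end{equation}
for all bandlimited Schwartz functions $\psi$. Translating $\psi$ shows that this remains true when initial zeros of $d$ are removed. By Lemma \ref{harmonic} in the Appendix, any cluster point of $\sM^\lambda$ as $\lambda\to\infty$ has depth $a$.

(b) Here $D(z)=(1-z)^m\sum_k(u-u')_{n+k}z^k$ and $|1-z|=2/|\omega+1|$. By \eqref{trivial}, the function $F=D/(2(\omega+1)^2)$ is bounded by $1$ for $\re\omega\ge1$, and
\[
\log|F|\le-m\log^+\frac{|t|}{2\alpha m}\qquad\text{at }\omega=1+it .
\]
For fixed $\omega$ with $\re\omega>1$, the Poisson inequality gives, as $m\to\infty$,
\[
\log|F|\le-(1+o(1))\frac{\re\omega-1}\pi\int_\R m\log^+\frac{|t|}{2\alpha m}\,\frac{dt}{t^2}
=-(1+o(1))\frac{\re\omega-1}{\pi\alpha}.
\]
Again a cluster point has depth $a$.
\end{proof}

We next replace the decay at $z=1$ by a zero of high order at a nearby point. Let $0<\rho<1$, and let $V$ be the $M$-dimensional space of real analytic germs at $\rho$ modulo $(z-\rho)^M$. Write $[F]$ for the class of $F$. Let $U$ be multiplication by $z$ on $V$, and put
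\[
\be:=[1],\qquad I:=\{t\be:|t|\le1\}.
\]
The only eigenvalue of $U$ is $\rho$, and $\be,U\be,\dots,U^{M-1}\be$ is a basis of $V$.

\begin{proposition}\label{jordan}
Suppose that a causal quantizer on $\sY_\mu$ has depth $a$. Let $0<b<a$ and $0<\mu'<\mu$. If $M$ is large and $\rho=e^{-b/M}$, then there is a nonempty compact set $K\subset V$ with
\begin{equation}\label{inclusion}
K+\mu'I\ \subset\ (UK+\be)\cup(UK-\be).
\end{equation}
\end{proposition}

\begin{proof}
We first show that there are numbers $\eta_k\ge0$ with $\sum\eta_k\le\mu-\mu'$ such that every real power series $D$ on the unit disk that obeys \eqref{depth} satisfies
\begin{equation}\label{replace}
[D]=[z\,c(z)]\quad\text{for some real series }c(z)=\sum_{k\ge0} c_kz^k\text{ with }|c_k|\le\eta_k .
\end{equation}
Let $R=\frac{1+\rho}{1-\rho}$, so that $2M/b\le R=O(M)$, and use the coordinate
\[
\zeta=\frac{\rho-z}{1-\rho z}=\frac{R-\omega}{R+\omega}.
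\]
Since $a>b$, we can fix $0<\epsilon<1$ such that $\kappa=\frac{1-\epsilon}{1+\epsilon}$ satisfies $\log(1/\kappa)<2a\epsilon/b$. On the disk $|\zeta|\le\kappa$ we have $\re\omega\ge\epsilon R$ and $|\omega|\le R/\epsilon$, and also $|z|\ge\frac12$ for large $M$. Hence $|D(z)/z|=O(M^2e^{-2a\epsilon M/b})$ there. By Cauchy's estimate, the first $M$ Taylor coefficients $t_j$ of $D(z)/z$ in the variable $\zeta$ satisfy $|t_j|\le e^{-\epsilon'M}$, where $\epsilon'>0$ does not depend on $M$ or $D$.

Take $c(z)=\sum_{j<M}t_j\zeta(z)^j$. On the unit circle $|\zeta|=1$ and $|\zeta'(z)|\le R$. By Parseval and Cauchy--Schwarz, the coefficients of $\zeta(z)^j=\sum_k\zeta_{jk}z^k$ therefore satisfy $\sum_k|\zeta_{jk}|\le1+2MR$. So \eqref{replace} holds for large $M$ with $\eta_k=e^{-\epsilon'M}\sum_{j<M}|\zeta_{jk}|$.

For $y\in\sY_\mu$ put $J(y)=[\sum_k\nu_kz^k]$, and let $y^{(n)}$ be $y$ with all entries from time $n$ on replaced by zero. By \eqref{replace},
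\begin{equation}\label{increment}
J(y^{(n+1)})-J(y^{(n)})=[z^{n+1}c^{(n)}(z)],
\end{equation}
where $c^{(n)}$ depends only on $y_0,\dots,y_n$. We cancel these increments through the input. Given $\tilde y\in\sY_{\mu'}$, define $y$ recursively by
\[
\sum_ky_kz^k=\sum_k\tilde y_kz^k+\sum_nz^{n+1}c^{(n)}(z).
\]
By induction $|y_k|\le\mu$, and $y_k$ depends only on $\tilde y_0,\dots,\tilde y_k$. Let $q$ be the output for $y$. Causality gives $J(y^{(n)})\to J(y)$, so summing \eqref{increment} shows that
\[
\Big[\sum_k(\tilde y_k-q_k)z^k\Big]=J(0)\qquad\text{for every }\tilde y\in\sY_{\mu'} .
\]

The vectors $s_n:=[\sum_k(q-\tilde y)_{n+k}z^k]$ are uniformly bounded and satisfy
\[
s_0=-J(0),\qquad s_n+\tilde y_n\be=Us_{n+1}+q_n\be .
\]
Since $U$ is invertible, $s_n$ depends only on $\tilde y_0,\dots,\tilde y_{n-1}$. For a given $s_n$, the value $\tilde y_n\in[-\mu',\mu']$ is thus still free. The closure of the set of all $s_n$, over all $n$ and $\tilde y$, satisfies \eqref{inclusion}.
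\end{proof}

\section{Explicit bounds for causal modulators}\label{volume}

The inclusion \eqref{inclusion} says that a one-bit controller keeps the unstable system $U^{-1}$ bounded against a disturbance of size $\mu'$. For $M=1$ it describes a $\beta$-encoder \cite{DDGV} with a perturbed state. Comparing volumes is the usual route to data-rate theorems in control \cite{NFZE}. Here it gives $e^b\le2$, which is the bound $r\le1$. To do better we compare chords parallel to $\be$. The first argument below discards short chords and lengthens the others, an operation taken from Banaszczyk's work on vector balancing \cite{Ban}.

\begin{proposition}\label{chords}
If a causal quantizer on $\sY_\mu$ has depth $a>0$, then
\[
e^a\le\frac1\mu\qquad\text{and}\qquad e^a-\mu e^{a/2}\le2(1-\mu).
\]
\end{proposition}

\begin{proof}
Take $K$ from Proposition \ref{jordan} with $M$ even. It suffices to prove the inequalities for $b$ and $\mu'$, and we write $\mu$ for $\mu'$. Note that $\det U=e^{-b}$. Iterating \eqref{inclusion} shows that $K+\mu\sum_{k<M}U^kI$ is covered by finitely many translates of $U^MK$. The first set has interior points, so $K$ has positive volume $|K|$. Lengths along $\be$ are measured in units of $\be$.

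\emph{The first inequality.} Let $\widehat K$ be the convex hull of $K$, and consider the convex set
\[
C:=\{s\in V:s+\mu I\subset U\widehat K\}.
\]
We claim that $K\subset C+I$. For $s\in K$, the segment $s+\mu I$ is covered by the closed sets $UK\pm\be$. If it lies in one of them, then $s-\be$ or $s+\be$ belongs to $C$. Otherwise, by connectedness, some point $s'$ of the segment lies in both. Then $s'+I\subset U\widehat K$, so $s'\in C$. This proves the claim, and hence $\widehat K\subset C+I$.

Suppose that a line parallel to $\be$ meets $U\widehat K$ in a chord of length $t$. If $t<2\mu$, the line misses $C+I$. Otherwise it meets $C+I$ in a chord of length $t+2-2\mu\le t/\mu$. By Fubini's theorem,
\[
|\widehat K|\le|C+I|\le\mu^{-1}|U\widehat K|=\mu^{-1}e^{-b}|\widehat K| .
\]

\emph{The second inequality.} For a linear functional $\Xi$ on $V$ put $\xi_k=\Xi(U^k\be)$. The sequences that arise are exactly $\xi_k=\rho^kP(k)$ with $\deg P<M$. By \eqref{inclusion},
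\[
\max_K\Xi\le\max_K(\Xi\circ U)+(1-\mu)|\xi_0| .
\]
Iterating, and using $U^k\to0$, we get $|\Xi|\le(1-\mu)\|\xi\|_1$ on $K$.

To choose $\Xi$, consider
\[
B(z)=\Big(\frac{\sqrt\rho-z}{1-\sqrt\rho\,z}\Big)^{M/2},\qquad 1-B(0)B(z)=\sum_{k\ge0}\beta_kz^k .
\]
The second function vanishes at infinity, and its only pole has order $M/2$ and lies at $\rho^{-1/2}$. So $\beta_k$ is $\rho^{k/2}$ times a polynomial of degree less than $M/2$, and $\xi_k=\beta_k^2$ is a permitted choice. Since $|B|=1$ on the unit circle and $B(0)^2=e^{-b/2}$, we have
\[
\beta_0=\sum_k\beta_k^2=1-e^{-b/2}.
\]
It follows that every line parallel to $\be$ meets $K$ in a set of length at most
\[
t:=\frac{2(1-\mu)\|\xi\|_1}{\xi_0}=\frac{2(1-\mu)}{1-e^{-b/2}} .
\]
Adding $\mu I$ increases the length of each nonempty such set by at least $2\mu$. Therefore
\[
\Big(1+\frac{2\mu}t\Big)|K|\le|K+\mu I|\le2e^{-b}|K|,
\]
which rearranges to $e^b-\mu e^{b/2}\le2(1-\mu)$.
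\end{proof}

Combining Propositions \ref{limit}(a) and \ref{chords}, and solving the quadratic inequality for $e^{a/2}$, we obtain the bound announced in the introduction.

\begin{theorem}\label{explicit}
For every $0<\mu<1$,
\begin{equation}\label{main}
r_0(\mu)\le\min\Big\{\log_2\frac1\mu,\ \ 2\log_2\frac{\mu+\sqrt{\mu^2+8-8\mu}}2\Big\}.
\end{equation}
\end{theorem}

For small $\mu$ the right side is about $1-0.42\mu$, whereas $\mathcal H(\mu)=1-O(\mu^2)$.

\subsection*{Comparison with minimally supported filters}

We recall Theorem 5.6 of \cite{DGK} and the estimate in its proof. Let $\sigma$ be a positive integer with $\cosh(\pi/\sqrt\sigma)\le2-\mu$. Then there are modulators of the form \eqref{loop}, one for each order $m$, that are stable on $\sY_\mu$ with
\begin{equation}\label{DGKstate}
\|u\|_\infty\le\Big((1+o(1))\frac{e\sigma}{\pi^2}\,m\Big)^m ,
\end{equation}
and they achieve every rate below $\pi/(e^2\sigma\ln2)$.

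\begin{corollary}\label{two}
For every $0<\mu<1$,
\[
0.09\,(1-\mu)\le r_0(\mu)\le2\,(1-\mu).
\]
\end{corollary}

\begin{proof}
Put $\delta=1-\mu$. The function $(\cosh^{-1}(1+\delta))^2$ is concave, so it is at least $1.734\,\delta$ on $[0,1]$. The least permitted $\sigma$ is thus at most $5.7/\delta+1\le6.7/\delta$, which gives the lower bound. For the upper bound, use $\log_2(1/\mu)\le2\delta$ when $\mu\ge\frac12$, and $r_0\le1$ otherwise.
\end{proof}

The general analysis of \cite{G03,DGK} shows that the state of a modulator of order $m$ must grow at least like $(cm)^m$. Propositions \ref{limit}(b) and \ref{chords} give the dependence of this constant on the amplitude.

\begin{corollary}\label{state}
For each $m$, let a causal modulator of order $m$ satisfy $\|u\|_\infty\le U_m$ for all $y\in\sY_\mu$. Then
\[
\liminf_{m\to\infty}\frac{U_m^{1/m}}m\ge\frac1{\pi\ln(1/\mu)} .
\]
\end{corollary}

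\emph{Remark:} As $\mu\to1$, the constant $e\sigma/\pi^2$ in \eqref{DGKstate} is asymptotic to $e/(2(1-\mu))$. In this limit no quantization rule can lower it by more than a factor $\pi e/2\approx4.27$. Table \ref{table} compares the rates at several amplitudes.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
amplitude $\mu$ & 0.25 & 0.5 & 0.75 & 0.9 & 0.99\\ \hline
entropy bound \eqref{KW} & 0.954 & 0.811 & 0.544 & 0.286 & 0.0454\\ \hline
causal bound \eqref{main} & 0.879 & 0.714 & 0.415 & 0.152 & 0.0145\\ \hline
rate achieved in \cite{DGK} & 0.077 & 0.056 & 0.029 & 0.012 & 0.0012
\end{tabular}
\end{center}
\caption{Bounds for the rate of causal one-bit quantizers (rounded).}\label{table}
\end{table}

\section{Multi-level quantization alphabets}\label{multi}

Let $\sA_L=\{-(L-1),-(L-3),\dots,L-1\}$ and $0<\mu<L-1$. Define the rates as before, with outputs in $\sA_L$. Let $\mathcal H_L(\mu)$ be the largest entropy, in bits, of a law on $\sA_L$ with mean $\mu$.

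\begin{theorem}\label{levels}
For the alphabet $\sA_L$, we have $\rcv(\mu)<\mathcal H_L(\mu)$ and $r_W(\mu)<\mathcal H_L(\mu)$ for every $W$. Moreover,
\[
r_0(\mu)\le\log_2\Big(1+\frac{L-1-\mu}{\min(\mu,1)}\Big).
\]
In particular, $r_0(\mu)\le\log_2(L-\mu)$ when $\mu\ge1$.
\end{theorem}

\begin{proof}
The noise is now bounded by $2(L-1)$. This changes only numerical constants, such as the factor $2$ in \eqref{depth} and the tail bounds that determine $k_0$ and $\ell$.

The law of largest entropy has weights proportional to $2^{\theta q}$ with $\theta>0$. So the proof of Lemma \ref{count} applies with $\mathcal H_L$ in place of $\mathcal H$, and with $p$ the smallest probability of a symbol. In the proof of Theorem \ref{convex}, use two words that begin with adjacent levels and continue with the top level. Then $d_n$ is an odd integer and the next $\ell-1$ entries of $d$ are nonnegative even integers, which is all that is needed. In the proof of Theorem \ref{delay}, use a run of the bottom level.

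For the last bound, Section \ref{reduction} gives $K+\mu I\subset UK+\sA_L\be$, where we again write $\mu$ for $\mu'$. As before, $|K|>0$. Put $\kappa=\min(\mu,1)$ and $\delta=L-1-\mu$. For $s\in K$, let $[t_1,t_2]$ be the set of $t$ with $s+t\be\in U\widehat K$. The segment $s+\mu I$ either lies in one of the translates $UK+q\be$ or has a point in two of them. Hence $t_2-t_1\ge2\kappa$. Its endpoints show that $t_1\le\delta$ and $t_2\ge-\delta$. It follows that
\[
\widehat K\subset\{s:s+\kappa I\subset U\widehat K\}+(\kappa+\delta)I .
\]
The right side arises from $U\widehat K$ by deleting the chords shorter than $2\kappa$ and lengthening the others by $2\delta$. Comparing volumes gives $e^b\le1+\delta/\kappa$.
\end{proof}

The number $L-\mu$ is the one that appears in the classical stability condition $\|h\|_1\le L-\mu$ for the greedy rule \cite{DGK}. By Theorem \ref{levels}, it limits every other causal rule as well. If $L-\mu$ is large but small compared with $L$, the law of largest entropy is nearly geometric and $\mathcal H_L(\mu)\approx\log_2(e(L-\mu)/2)$. In that regime causal schemes fall short of the entropy bound by at least about $\log_2(e/2)\approx0.44$ bits per sample.

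For $\mu\ge1$, the volume estimate $e^b\le L-\mu$ cannot be improved for general matrices $U$. Equality holds in dimension one, with $U=1/(L-\mu)$ and $K=(L-\mu)I$. Closing the remaining gap in Corollary \ref{two} will require better modulators, or further use of the fact that our $U$ is a large Jordan block.

\appendix
\section{Power series with small low-pass content}

The following estimate is an application of the two-constants theorem. It is in the spirit of the bounds of Borwein and Erd\'elyi \cite{BE} for polynomials on short arcs.

\begin{lemma}\label{harmonic}
Fix $a>0$ and $z$ with $\re\omega>1$. If $|d_k|\le4$ and \eqref{small} holds for all bandlimited Schwartz functions $\psi$, then
\[
\Big|\sum_{k\ge0}d_kz^k\Big|\le2|\omega+1|^2e^{-a(\re\omega-1)}+o(1)
\]
as $\lambda\to\infty$, uniformly in $d$.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<1$, on which constants may depend. Fix also a bandlimited Schwartz function $\chi$ with $|\chi|\le\chi(0)=1$. Put
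\[
F(z)=\sum_{k\ge0}d_k\,\chi(\epsilon k/\lambda)\,z^k .
\]
At a fixed point of the disk, $F(z)-\sum d_kz^k\to0$ uniformly in $d$. On the closed disk we have $|F|\le C\lambda$. If $|\theta|\le(1-\epsilon)\pi/\lambda$, the function $\chi(\epsilon t)e^{i\lambda\theta t}$ is bandlimited, and \eqref{small} gives $|F(e^{i\theta})|\le C\lambda e^{-a\lambda}$. In the $\omega$-plane this arc becomes the set of points $it$ with
\[
|t|\ge Y:=\cot\frac{(1-\epsilon)\pi}{2\lambda}\sim\frac{2\lambda}{(1-\epsilon)\pi}.
\]

Let $\Gamma=\{1+it:|t|\ge(1+\epsilon)Y\}$. Seen from a point of $\Gamma$, the segment $[-iY,iY]$ has harmonic measure $O(1/\lambda)$ in the right half-plane. The two-constants theorem gives
\[
\log|F|\le-a\lambda+O(\log\lambda)\qquad\text{on }\Gamma .
\]

We apply the same theorem again in the half-plane $\re\omega>1$. There $F/(2(\omega+1)^2)$ is bounded by $1$, by \eqref{trivial}. Seen from a fixed $\omega$, the harmonic measure of $\Gamma$ is asymptotic to
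\[
\frac{2(\re\omega-1)}{\pi(1+\epsilon)Y}\sim\frac{1-\epsilon}{1+\epsilon}\cdot\frac{\re\omega-1}\lambda .
\]
Hence
\[
\log\frac{|F|}{2|\omega+1|^2}\le-\frac{1-\epsilon}{1+\epsilon}\,a(\re\omega-1)+o(1).
\]
Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
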